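\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{que}[thm]{Question}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title[\textsc{Blind Robots in Dense Mazes}]{\textsc{Blind Robots in Dense Mazes: Universal Sequences for Complete Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the edges leaving each vertex of a connected $d$-regular graph are coloured with the colours $1,\dots,d$. A sequence of colours then guides a blind robot through the graph. The sequence is universal if it takes the robot to every vertex, whatever the graph on $n$ vertices, the colouring and the starting point may be.

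The length of the shortest universal sequence has been unknown even for the complete graph. A random sequence of length $O(n^3\log n)$ is universal, while the best lower bound, proved by Alon, Azar and Ravid in 1990, is $\Omega(n^2)$.

We close this gap up to a polylogarithmic factor. We prove a lower bound of $n^3/(\log n)^{O(1)}$ for the complete graph, and more generally for every degree $d\ge n/2$. Thus the shortest universal sequence has length $n^{3+o(1)}$ throughout this range.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Universal traversal sequences were proposed by Cook as a way of exploring a graph with very little memory. Write $U(d,n)$ for the length of the shortest such sequence for $d$-regular graphs on $n$ vertices. In 1979, Aleliunas, Karp, Lipton, Lov\'asz and Rackoff \cite{AKLLR} used random walks to show that $U(d,n)$ is bounded by a polynomial, and Kahn, Linial, Nisan and Saks \cite{KLNS} later improved their bound to $O(dn^3\log n)$.

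For moderately dense graphs, random sequences are known to be close to optimal. Borodin, Ruzzo and Tompa \cite{BRT} proved that $U(d,n)=\Omega(d^2n^2)$ for $3\le d\le n/3-2$, which is tight up to a logarithm when $d$ is linear in $n$. Their method has recently been applied to the rendezvous problem by Pattanayak \cite{Pat}. However, it relies on double covers, and a double cover of a simple graph has degree less than half its order. For $d\ge n/2$ the answer is in fact different: Chandra, Raghavan, Ruzzo, Smolensky and Tiwari \cite{CRRST} showed that $U(d,n)=O(n^3\log n)$. The simplest instance of this range is the following puzzle.

\begin{prob}\label{pb}
A building has $n$ rooms, and any two of them are joined by a corridor. In each room the doors are numbered from $1$ to $n-1$ in an unknown order. A robot is placed in one of the rooms and is given a list of door numbers, which it follows without reporting anything. Can one write a list that is certain to take it to every room?
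\end{prob}

There are only finitely many buildings, so one can deal with them in turn. The real question is quantitative.

\begin{que}\label{que}
How long must the list in Problem~\ref{pb} be? Can a carefully designed list be much shorter than a random one?
\end{que}

Bar-Noy, Borodin, Karchmer, Linial and Werman \cite{BBKLW} proved a lower bound of $\Omega(n\log^2n/\log\log n)$. Alon, Azar and Ravid \cite{AAR} raised it to $\Omega(n^2)$, and as far as we know their bound has not been improved since. Our main result shows that the correct exponent is $3$.

\begin{thm}\label{mthm}
There is an absolute constant $C$ such that, whenever $n$ is sufficiently large, $n/2\le d\le n-1$ and $dn$ is even,
\[
\frac{n^3}{(\log n)^C}\le U(d,n)\le Cn^3\log n .
\]
In particular, the shortest list in Problem~\ref{pb} has length $n^{3+o(1)}$.
\end{thm}

The plan of the proof has a parallel in the work of David and Tiba \cite{DT} on blind robots in infinite planar mazes. They split the position of the robot into a latitude, which can be read off from the instructions, and a longitude, which cannot. They first treat mazes in which the latitude is always known, and then mazes in which it can be lost and has to be reset. We use none of their results, but here a similar scheme serves the builder of the maze. We arrange that the latitude is a known function of the instructions, which leaves us free to use the longitude to steer the robot away from its destination. The latitude is sometimes lost, but it is always reset soon afterwards.

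Section~\S\ref{prelims} contains the definitions and a standard tail bound, and Section~\S\ref{results} the precise statements. In Section~\S\ref{toy} we treat a toy model in which the latitude is never lost. Section~\S\ref{skel} sets up the further notions needed for genuine mazes, and Section~\S\ref{general} proves the lower bound. One technical ingredient, Proposition~\ref{tech}, is proved in Section~\S\ref{techproof}. We close with some questions in Section~\S\ref{open}.

\section{Preliminaries}\label{prelims}
We follow the terminology of \cite{DT}. A \emph{maze} consists of a connected graph, called the \emph{board}, a colouring of its oriented edges, and two vertices called the \emph{origin} and the \emph{destination}. The edges leaving a vertex must have distinct colours, and the two orientations of an edge are coloured separately. An \emph{algorithm} $A$ is a finite sequence of colours, called \emph{instructions}, and $|A|$ is its length. The robot starts at the origin and executes each instruction by moving along the outgoing edge of that colour. The algorithm \emph{solves} the maze if the robot visits the destination.

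Let $\mathcal M(d,n)$ be the set of mazes with colours $1,\dots,d$ whose board is a simple $d$-regular graph on $n$ vertices. Then $U(d,n)$ is the least length of an algorithm that solves all of them. For example, $\mathcal M(n-1,n)$ has at most $n^2(n!)^n$ members, and a random algorithm of length $m$ fails on a given one with probability at most $e^{-m/n}$. This gives $U(n-1,n)=O(n^3\log n)$.

From now on $n$ is large, $n/2\le d\le n-1$ and $dn$ is even. Let $r$ be the least even integer with $r\ge10\ln n$, and put
\[
k=r^2,\qquad h=r^4,\qquad R=2kh,\qquad q=\lfloor (n-1)/R\rfloor,\qquad \lambda=n/r^{\gamma},
\]
where $\gamma$ is a large constant. We write $f\lesssim g$ if $f\le r^cg$ for large $n$, where $c$ is an absolute constant that does not depend on $\gamma$. This symbol is used finitely many times. We may therefore fix $\gamma$ so that every quantity shown to be $\lesssim\lambda$ is at most $n/r^{10}$, and every quantity shown to be $\lesssim\lambda/n$ is at most $1/2$.

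We use a single board $G$. Its vertices $0,\dots,n-1$ are placed around a circle, and two of them are adjacent if their cyclic distance is at most $\lfloor d/2\rfloor$. If $d$ is odd, antipodal vertices are adjacent too. For $d=n-1$ this is the complete graph.

The vertices $0,\dots,Rq-1$ are \emph{visible} and the others are \emph{hidden}. There are between $1$ and $R$ hidden vertices, and the destination will be one of them. We cut the visible vertices into $R$ intervals of length $q$, called \emph{columns}. The \emph{latitude} of a visible vertex is its residue modulo $q$. For $\omega\in\Z_q$, we write $x\oplus\omega$ for the vertex in the column of $x$ whose latitude is that of $x$ plus $\omega$.

We group the columns into $2k$ \emph{strips} of $h$ consecutive columns each. Every second strip is called a \emph{lane}, and the lanes are numbered $1,\dots,k$ in order. The other strips, and their vertices, are \emph{plain}. Each strip is a clique on $hq\le n/(2r^2)$ vertices. A vertex \emph{sees} a strip if it lies outside the strip and is adjacent to all of it. The closed neighbourhood of a vertex contains at least $k-3$ cyclically consecutive strips, and $4$ divides $k$. This gives the following.

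\begin{obs}\label{sees}
Every vertex sees at least $k/3$ plain strips, and at least $k/10$ lanes in each residue class modulo $4$.
\end{obs}

Our main probabilistic tool is the usual high moment bound for upper tails, as used for instance in \cite{JOR}. Let $\Omega$ be a finite set with non-negative weights $w(a)$, and put $w(F)=\prod_{a\in F}w(a)$. A random set $X\subseteq\Omega$ is \emph{$w$-spread} if $\Prob(F\subseteq X)\le w(F)$ whenever $|F|\le rk$.

\begin{lemma}\label{moment}
Let $X$ be $w$-spread, and let $\mathcal F$ be a family of subsets of $\Omega$ that is closed under taking subsets. Let $C_1,\dots,C_m$ be subsets of $\Omega$ of size at most $\ell\le k$, not necessarily distinct. Suppose that $Z>0$ and
\[
\sum_{i:\,F\cup C_i\in\mathcal F}w(C_i\setminus F)\le Z\qquad\text{for all }F\in\mathcal F\text{ with }|F|\le r\ell .
\]
Then, with probability at least $1-n^{-10}$, every $Y\in\mathcal F$ with $Y\subseteq X$ contains $C_i$ for at most $3Z$ indices $i$.
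\end{lemma}
\begin{proof}
Count the tuples $(i_1,\dots,i_r)$ for which $C_{i_1}\cup\dots\cup C_{i_r}$ belongs to $\mathcal F$ and is contained in $X$. Summing over $i_r$, then over $i_{r-1}$ and so on, we see that their expected number is at most $Z^r$. If the conclusion fails, there are more than $(3Z)^r$ of them. This has probability at most $3^{-r}\le n^{-10}$.
\end{proof}

Until Section~\S\ref{techproof}, the family $\mathcal F$ consists of all subsets of $\Omega$. Mostly we need only the case $\ell=1$.

\begin{cor}\label{single}
Let $X$ be $w$-spread. Take a list of elements of $\Omega$ with total weight at most $\mu$, in which no element occurs more than $m$ times. With probability at least $1-n^{-10}$, at most $3(\mu+rm)$ entries of the list belong to $X$.
\end{cor}

\section{Our Results}\label{results}
In a \emph{relaxed maze}, each of the $d$ colours still points along exactly one edge out of each vertex, but an oriented edge may carry several colours or none. We first prove the lower bound in this easier setting.

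\begin{thm}\label{thtoy}
For every algorithm $A$ with $|A|\le n\lambda^2$ there is a relaxed maze on $G$ in which the robot visits no hidden vertex, although every edge into a hidden vertex carries a colour and no edge carries more than $R+1$ colours.
\end{thm}

\begin{thm}\label{thgen}
For every algorithm $A$ with $|A|\le n\lambda^2$ there is a maze in $\mathcal M(d,n)$ with board $G$ in which the robot visits no hidden vertex.
\end{thm}

Since $n\lambda^2=n^3/r^{2\gamma}$, Theorem~\ref{thgen} gives the lower bound in Theorem~\ref{mthm}. The upper bound is the following known result.

\begin{thm}[\cite{CRRST}]
If $d\ge n/2$, then $U(d,n)=O(n^3\log n)$.
\end{thm}

Theorem~\ref{thgen} is considerably harder than Theorem~\ref{thtoy}. In a genuine maze every edge must receive a colour, including the edges that we would prefer the robot never to take.

\section{The Toy Model}\label{toy}
In this section we construct the part of the colouring that keeps the latitude known, and we deduce Theorem~\ref{thtoy}. Everything that precedes the proof of that theorem is also used in the general model.

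Fix $A$ with $|A|\le n\lambda^2$. The $q-1$ colours that occur most often in $A$ are \emph{frequent}, with ties broken arbitrarily, and the others are \emph{rare}. A rare colour occurs at most $|A|/q\lesssim\lambda^2$ times. We identify the frequent colours with the non-zero elements of $\Z_q$, and we let the colour $\omega$ lead from each visible vertex $x$ to $x\oplus\omega$. This colours all the edges inside the columns.

We measure time by the rare instructions $b_1,\dots,b_T$ of $A$. For $0\le t\le T$, let $\omega_t\in\Z_q$ be the sum of the frequent instructions that are preceded by exactly $t$ rare ones. Let $b_0$ be any rare colour, and let $b_{T+1}$ be a dummy symbol that is not a colour. Thus if step $t$ takes the robot to a visible vertex $x$, then it begins step $t+1$ at $x\oplus\omega_t$.

Each rare colour $b$ will receive its own \emph{code} $(j,i)\in\{1,\dots,R\}\times\Z_q$. We also choose shifts $\theta_{\nu,j}\in\Z_q$ for $1\le\nu\le h$ and $1\le j\le R$. The \emph{list} of the code $(j,i)$ consists of the vertex of latitude $i+\theta_{\nu,j}$ in the $\nu$-th column of each lane, for every $\nu$. We write $\Lambda(b)$ for the list of the code of $b$. A list has $kh\le R$ vertices, and a vertex lies in at most $R$ lists. To \emph{match} a set of codes or colours is to give them distinct vertices from their lists.

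The next lemma combines random shifts, as in Alon and Roichman \cite{AR}, with Tanner's eigenvalue argument \cite{Tan}.

\begin{lemma}\label{match}
The shifts can be chosen so that the following hold.
\begin{enumerate}
\item Any set of at most $(h-1)q/2$ codes can be matched into any $h-1$ columns of any lane.
\item Given at most $n/200$ codes, each with at least $k/20$ permitted lanes, we can match them so that each goes to one of its permitted lanes.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the shifts independently and uniformly. For a non-trivial character $\chi$ of $\Z_q$, consider the $h\times R$ matrix $(\chi(\theta_{\nu,j}))$. By Hoeffding's inequality, the inner product of two distinct rows exceeds $4\sqrt{Rr}$ in modulus with probability at most $4e^{-2r}$. So we can fix the shifts in such a way that all these matrices have squared operator norm at most $R+4h\sqrt{Rr}\le(h-1)^2/2$.

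Let $S$ be a non-empty set of at most $(h-1)q/2$ codes. For $x$ in the given columns, let $g(x)$ count the codes in $S$ whose lists contain $x$. Then $\sum_xg(x)=(h-1)|S|$. Applying Parseval's identity in each column and separating the trivial character, we get
\[
\sum_xg(x)^2\le\frac{(h-1)|S|^2}{q}+\frac{(h-1)^2|S|}{2}\le(h-1)^2|S| .
\]
By the Cauchy--Schwarz inequality, $g$ is non-zero on at least $|S|$ vertices. Hall's theorem now gives (1).

For (2), place the codes one at a time in a permitted lane that so far has fewer than $hq/3$ of them. This is always possible because $(k/20)(hq/3)>n/200$. Then apply (1) in each lane.
\end{proof}

The \emph{track} at time $t$, for $1\le t\le T$, is the set
\[
P_t=\Lambda(b_{t-1})\oplus\omega_{t-1}.
\]
If step $t-1$ takes the robot into $\Lambda(b_{t-1})$, then it begins step $t$ in $P_t$. We may not know its column, but given the column we know its latitude.

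\begin{lemma}\label{balance}
The codes can be assigned so that every code $(j,i)$ with $j\le h$ is used and, for every visible vertex $x$,
\[
|\{t:x\in P_t\}|\lesssim\lambda^2,\qquad
|\{(s,u):1\le s\le u\le T,\ u-s\le k,\ x\oplus\omega_u\in P_s\}|\lesssim\lambda^2 .
\]
\end{lemma}
\begin{proof}
There are $d-q+1$ rare colours, and $hq\le d-q+1\le Rq$. Fix a set of $d-q+1$ codes that contains the required ones, and take a uniformly random bijection from the rare colours to this set. As a set of couples (colour, code), it is spread with all weights $2/d$.

The condition $x\oplus\omega_u\in P_s$ says that $b_{s-1}$ has one of at most $R$ specified codes. Write down these couples for all $(s,u)$. The resulting list has total weight $\lesssim T/d\lesssim\lambda^2$. Each couple occurs $\lesssim\lambda^2$ times, since its colour is rare. Corollary~\ref{single} and a union bound over $x$ give the second estimate with probability $1-o(1)$. The first is proved in the same way.
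\end{proof}

Fix such an assignment. The colours whose codes have $j\le h$ are called \emph{fillers}.

A \emph{pair} is a couple $(v,b)$ with $v$ visible and $b$ rare. A \emph{use} of $(v,b)$ is a time $1\le t\le T$ with $v\in P_t$ and $b_t=b$. Note that this notion does not refer to the actual route of the robot. A pair is \emph{heavy} if it has more than $\lambda$ uses, and \emph{light} otherwise. By Lemma~\ref{balance}, there are $\lesssim\lambda$ heavy pairs at each vertex.

Heavy pairs are used too often to help with steering, so we make them preserve the lane. Let $v$ be a vertex of a lane, and consider the other $h-1$ columns of this lane. By Lemma~\ref{match}, the colours that are heavy at $v$ can be matched into these columns. There is also a matching of fillers that covers these columns, namely the one that sends the code $(\nu,i)$ to the $\nu$-th column. Hence, by augmenting paths, the first matching can be enlarged to one that covers the columns, still matches every heavy colour, and otherwise uses only fillers. We colour the edges from $v$ accordingly and call the pairs involved \emph{carriers}. All the edges inside the lanes are now coloured.

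A time $t$ is \emph{blocked} if $(v,b_t)$ is a carrier for some $v\in P_t$. We regard $T+1$ as unblocked, and for $0\le t\le T$ we let $t^+$ be the first unblocked time after $t$. Put
\[
W(t)=\{s^+:t\le s\le\min(t+k,T)\}.
\]
For a light pair $e$, let $W(e)$ be the union of the sets $W(t)$ over the uses $t$ of $e$. The sets $W(e)$, together with the set $\{0^+\}$, are called \emph{windows}. Each window has size $\lesssim\lambda$.

Next we define the set $B(v)$ of colours \emph{reserved} at a visible vertex $v$. If $v$ lies in a lane, then $B(v)$ consists of the fillers and of all colours that are heavy at a vertex $v'$ with $v,v'\in P_t$ for some $t$. Every track is the list of some code, so there are at most $R^2$ such vertices $v'$. Hence
\begin{equation}\label{res}
|B(v)|\le hq+n/r^{10}\le n/r^2 .
\end{equation}
For plain vertices, split the rare colours into $400$ classes of size at most $n/200$. If $v$ has latitude $i\in\{0,\dots,q-1\}$, let $B(v)$ be the class numbered $i$ modulo $400$. In both cases $|B(v)|\le d/100$. A pair $(v,b)$ is \emph{unreserved} if $b\notin B(v)$.

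\begin{obs}\label{unblocked}
An unreserved pair is light and all its uses are unblocked. For any $t'$, at most $k+1$ unblocked times $t$ satisfy $t'\in W(t)$.
\end{obs}

The first statement is immediate from the definitions. For the second, such a time $t$ must be one of the last $k+1$ unblocked times before $t'$.

It remains to colour the edges into the hidden vertices. Suppose that at each visible vertex at least $2d/3$ unreserved rare colours have been declared \emph{eligible}. Independently at each visible $v$, give the edges to the hidden neighbours of $v$ distinct eligible colours, uniformly at random. If $c$ is one of these colours, we call $(v,c)$ an \emph{exit}. The uses of an exit are also called its \emph{alarms}. The set of exits is spread with all weights $2R/d$.

\begin{lemma}\label{fewexits}
With probability $1-o(1)$, every window contains alarms of at most $4r$ exits.
\end{lemma}
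\begin{proof}
There are $\lesssim\lambda$ pairs with a use in a given window, and their total weight is at most $1$. Apply Corollary~\ref{single} with $m=1$ to each of the at most $n^2$ windows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thtoy}]
Let all unreserved rare colours be eligible, and fix exits as in Lemma~\ref{fewexits}. Any pair $e=(v,b)$ that is neither a carrier nor an exit is light. Choose a lane seen by $v$ that contains no exit with an alarm in $W(e)$, and let $b$ lead from $v$ to a vertex of $\Lambda(b)$ in this lane. No edge receives more than $R+1$ colours. Colour the edges out of each hidden vertex bijectively. As the origin, take a vertex of $\Lambda(b_0)$ whose lane contains no exit with an alarm at time $0^+$.

The robot stays on the track until it takes an exit. Suppose that it first does so at time $t$, which is then an unblocked alarm of this exit. Let $s$ be the last step before $t$ at which it did not take a carrier, with $s=0$ if there is none. The times strictly between $s$ and $t$ are blocked, so $t=s^+$. The robot has not changed lane since step $s$, and this lane was chosen to contain no exit with an alarm at $s^+$. This is a contradiction.
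\end{proof}

\section{The Skeleton}\label{skel}
In a genuine maze we cannot send every colour $b$ into $\Lambda(b)$ as we please. We shall do so only for a small proportion of the pairs, and match the other colours to the other edges at random. The robot will then make short excursions away from the track.

There is one serious obstacle. Suppose that $(x,c)$ is an exit and that, for every $b$, the instructions $bc$ occur at some time when $v$ is on the track. Then every colour is dangerous for the edge from $v$ to $x$. We have to colour such edges first, and then keep the robot away from $v$ at the dangerous times. This section contains the definitions needed for that purpose. We keep the frequent colours and the carriers from Section~\S\ref{toy}.

\subsection*{Returns and resets}
The robot may take the same dangerous edge several times in quick succession, so we need to look ahead along such repetitions. Let $t$ be a use of an unreserved pair $(v,b)$. Starting from $s=t$, repeat the following for as long as $s$ is a use of $(v,b)$ and $s<T$: record the couple $(\omega_s,b_{s+1})$, and replace $s$ by $(s+1)^+$. Let $\Sigma(t,v)$ consist of the first $k$ distinct couples recorded, or of all of them if there are fewer than $k$.

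We give every pair $e$ a \emph{type} $\tau(e)\in\{0,1\}$ in such a way that, for all $t$, $v$ and all visible $x$,
\begin{equation}\label{types}
\text{if }|\Sigma(t,v)|=k,\text{ then }\tau\text{ is not constant on }\{(x\oplus\omega,c):(\omega,c)\in\Sigma(t,v)\}.
\end{equation}
Such types exist, since random ones fail with probability at most $n^52^{1-k}<1$.

At each plain vertex $v$, use Lemma~\ref{match} and Observation~\ref{sees} to match every $b\in B(v)$ into a lane that is seen by $v$ and has number $\tau(v,b)$ modulo $4$. We colour the edges from $v$ accordingly and call these pairs \emph{resets}. Each rare colour is a reset at $q/500$ or more vertices of every plain column.

\subsection*{Exits}
Let $\mathcal I$ be the set of tuples $(t,t',v,\omega,c)$ such that $t$ and $t'$ are uses of the same unreserved pair at $v$, $t'\in W(t)$ and $(\omega,c)\in\Sigma(t',v)$. Then $|\mathcal I|\lesssim n\lambda^2$. Call a colour \emph{popular} if it is the last entry of more than $10|\mathcal I|/d$ of these tuples. At most $d/10$ colours are popular. We declare eligible at $v$ the rare colours that are neither reserved nor popular.

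\begin{lemma}\label{exits}
The exits can be chosen so that every window contains alarms of at most $4r$ of them, and the following hold for every colour $c$ and every visible vertex $y$.
\begin{enumerate}
\item There are $\lesssim1$ exits of colour $c$.
\item There are $\lesssim\lambda^2$ times $u$ for which $(y\oplus\omega_u,b_{u+1})$ is an exit.
\item There are $\lesssim\lambda^2$ tuples $(t,t',v,\omega,c')\in\mathcal I$ for which $(y\oplus(\omega-\omega_t),c')$ is an exit.
\item There are $\lesssim\lambda$ unreserved pairs at $y$ whose window contains an alarm of an exit.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the exits at random and use Lemma~\ref{fewexits}. For each of the four items we apply Corollary~\ref{single} to a list of eligible pairs, and then take a union bound.

In (1) we have $\mu\lesssim1$ and $m=1$. In (2) and (3) the lists have length $\lesssim n\lambda^2$, so $\mu\lesssim\lambda^2$. Moreover $m\lesssim\lambda^2$, because eligible colours are rare and are not popular.

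For (4), go through the uses $t$ of unreserved pairs at $y$ and the times $t'\in W(t)$, and each time list the eligible pairs that have a use at $t'$. By Lemma~\ref{balance} the list has length $\lesssim\lambda^2$, so $\mu\lesssim\lambda^2/n\le\lambda$. By Observation~\ref{unblocked}, $m\le(k+1)\lambda$.
\end{proof}

Fix these exits. The frequent colours, carriers, resets and exits form the \emph{skeleton} of the maze. For a visible vertex $v$, let $D(v)$ be the set of neighbours $x$ such that the edge from $v$ to $x$ is not yet coloured. Then $|D(v)|\ge d/2$. All vertices of $D(v)$ are visible, and none of them shares a column or a lane with $v$. Also, $D(v)$ contains every plain strip seen by $v$.

\subsection*{Hubs}
An \emph{arc} is a triple $(v,b,x)$, where $(v,b)$ is an unreserved pair that is not an exit and $x\in D(v)$. It stands for the decision to give the edge from $v$ to $x$ the colour $b$. We call $v$ its \emph{tail} and $(v,b)$ its \emph{pair}. A set of arcs is \emph{consistent} if their pairs are distinct.

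For $x\in D(v)$, we call $(v,x)$ a \emph{hub} if there are more than $\lambda$ times $t$ such that $v\in P_t$ and $(x\oplus\omega_t,b_{t+1})$ is an exit. By Lemmas~\ref{balance} and~\ref{exits}(1), there are $\lesssim\lambda$ hubs at each $v$. An arc $(v,b,x)$ is a \emph{hub arc} if $(v,x)$ is a hub.

An \emph{alarm} of a hub arc $(v,b,x)$ is a use $t$ of $(v,b)$ such that $(x\oplus\omega,c)$ is an exit for some $(\omega,c)\in\Sigma(t,v)$. A hub arc has at most $\lambda$ alarms. By Lemma~\ref{exits}(1), each time is an alarm of $\lesssim1$ hub arcs.

We say that a hub arc $a=(v,b,x)$ \emph{ties} an unreserved pair $e$ in either of the following cases:
\begin{enumerate}
\item[(T1)] $e\ne(v,b)$ and $W(e)$ contains an alarm of $a$;
\item[(T2)] $e=(x\oplus\omega_t,b_{t+1})$, where $t$ is a use of $(v,b)$ and $W(t)$ contains an alarm of $a$.
\end{enumerate}
No arc ties its own pair, as $x$ and $v$ lie in different columns.

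\begin{lemma}\label{ties}
Let $y$ be a visible vertex. Each hub arc ties $\lesssim\lambda$ pairs at $y$. Moreover, there are $\lesssim\lambda^2$ couples $(a,e)$ such that $e$ is a pair at $y$ and $a$ is a hub arc that ties $e$.
\end{lemma}
\begin{proof}
By Observation~\ref{unblocked}, a hub arc ties at most $(k+1)\lambda$ pairs at $y$ through (T1) and at most $\lambda$ through (T2).

By Lemma~\ref{balance}, the windows of the pairs at $y$ have total size $\lesssim\lambda^2$. Each time is an alarm of $\lesssim1$ hub arcs, so (T1) gives $\lesssim\lambda^2$ couples. In a couple given by (T2) we have $y=x\oplus\omega_t$, and an alarm $t'\in W(t)$ yields a tuple $(t,t',v,\omega,c)$ of the kind counted in Lemma~\ref{exits}(3). Given $y$, this tuple determines both $a$ and $e$.
\end{proof}

\subsection*{Chains}
A \emph{chain} consists of times $1\le t\le u\le T$ with $u-t<k$, and of arcs $(y_s,b_s,x_s)$ for $t\le s\le u$, such that the tails $y_t,\dots,y_u$ are distinct and $y_{s+1}=x_s\oplus\omega_s$ for $t\le s<u$. Its \emph{end} is $y_{u+1}=x_u\oplus\omega_u$. A set of arcs \emph{contains} a chain if it contains all its arcs.

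A chain is \emph{long} if $y_t\in P_t$ and it has $k$ arcs. It is \emph{bad} if $y_t\in P_t$ and one of the following holds:
\begin{enumerate}
\item[(B1)] $(y_{u+1},b_{u+1})$ is an exit, and the chain is not a single hub arc;
\item[(B2)] its end is one of its tails.
\end{enumerate}

For $1\le u\le T$, let $E_u$ be the set of vertices $y$ such that $(y,b_{u+1})$ is an exit or $y\in P_s$ for some $s$ with $u-k\le s\le u$. By Lemmas~\ref{balance} and~\ref{exits},
\begin{equation}\label{sens}
|E_u|\lesssim1\quad\text{for all }u,\qquad |\{u:x\oplus\omega_u\in E_u\}|\lesssim\lambda^2\quad\text{for all visible }x.
\end{equation}
A chain is \emph{closed} if $y_{u+1}=y_t$. A \emph{trap} is a closed chain, or a chain with a single arc and with $y_{u+1}\in E_u$. Traps need not start on the track, and chains at different times count as different.

Let $Y$ be a set of arcs. An arc $a$ is \emph{admissible} for $Y$ if, among the chains that use $a$ and have all their other arcs in $Y$, none is bad and at most $\lambda$ are traps. We call $Y$ \emph{good} if there are at most $n/r^2$ inadmissible arcs $(v,b,x)$ with given $(v,b)$, and at most $n/r^2$ with given $(v,x)$. Finally, the \emph{weight} of an arc is
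\[
w(v,b,x)=\begin{cases}2r^3/d&\text{if }(v,x)\text{ is a hub,}\\ (1+1/r)/|D(v)|&\text{otherwise.}\end{cases}
\]

The following proposition says that if we add admissible arcs in a sufficiently random way, then we never run short of them.

\begin{prop}\label{tech}
Consider a random process that starts with $Y=\emptyset$ and goes through a fixed finite sequence of rounds. Each arc is allotted in advance to one round, and the arcs allotted to a round have a common tail. If $Y$ is not good at the start of a round, the process stops. Otherwise some of the allotted arcs are added to $Y$, subject to these conditions:
\begin{enumerate}
\item each added arc is admissible for the set $Y$ at the start of the round, and $Y$ remains consistent;
\item conditionally on the past, the set of added arcs is $w$-spread.
\end{enumerate}
Arcs may be deleted from $Y$ between rounds. Then, with probability $1-o(1)$, the set $Y$ is good at all times and never contains a bad chain or a long chain.
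\end{prop}

\section{The General Model}\label{general}
We now complete the skeleton to a maze. In \textbf{Part I} we choose several candidate colours for each hub. In \textbf{Part II} we keep at most one of them, and we treat all pairs that are close to an alarm as in the toy model. In \textbf{Part III} we colour the remaining edges, and in \textbf{Part IV} we follow the robot.

\begin{proof}[Proof of Theorem~\ref{thgen}]
We run a process of the kind described in Proposition~\ref{tech}. Each visible vertex has one round in Part I, for its hub arcs, and one round in Part III, for its other arcs.

\subsection*{Part I}
In the round of $v$ we go through the hubs $(v,x)$. For each of them we draw $r^3$ colours $b$ in turn and add the arcs $(v,b,x)$. Each colour is drawn uniformly from those that satisfy the following conditions:
\begin{itemize}
\item $(v,b,x)$ is an admissible arc, and $b$ has not yet been drawn in this round;
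\item $W(v,b)$ contains no alarm of an exit;
\item $(v,b)$ is tied by at most $\lambda$ hub arcs.
\end{itemize}
At most $q+d/100+R$ colours fail to give an arc, at most $n/r^2$ give an inadmissible one, and $\lesssim\lambda$ are drawn in the round. By Lemmas~\ref{exits}(4) and~\ref{ties}, the last two conditions exclude $\lesssim\lambda$ colours. So there are always at least $d/2$ choices, and the set of added arcs is $w$-spread. We call the arcs added in Part I the \emph{candidates}.

\begin{prop}\label{cand}
With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item Every window contains alarms of at most $4r$ candidates.
\item At each vertex, $\lesssim\lambda$ pairs are tied by candidates.
\item For each hub, fewer than $r^3$ of its candidates have their pair tied by a candidate.
\end{enumerate}
\end{prop}
\begin{proof}
The set of all candidates is spread with weights $2r^3/d\lesssim1/n$. There are $\lesssim\lambda$ hub arcs with an alarm in a given window, so (1) follows from Corollary~\ref{single} with $\mu=m=1$.

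For (2), list the arc $a$ of each couple $(a,e)$ in Lemma~\ref{ties}. Corollary~\ref{single} applies with $\mu\lesssim\lambda^2/n$ and $m\lesssim\lambda$.

For (3), fix a hub $(v,x)$. Form a set $\{a,a'\}$ for each arc $a=(v,b,x)$ whose pair is tied by at most $\lambda$ hub arcs and each hub arc $a'$ that ties this pair. By Lemma~\ref{ties} there are $\lesssim\lambda^2$ such sets, and every arc lies in $\lesssim\lambda$ of them. We apply Lemma~\ref{moment} with $\ell=2$. If $|F|\le2r$, then the sets inside $F$ contribute at most $4r^2$, those that meet $F$ in one arc contribute $\lesssim\lambda/n$, and the others contribute $\lesssim\lambda^2/n^2$. Thus we may take $Z=4r^2+1$, and $3Z<r^3$.

A union bound over the windows, vertices and hubs finishes the proof.
\end{proof}

If one of these conclusions fails, we add no further arcs. From now on we assume that they hold and that Part I has been completed.

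\subsection*{Part II}
Consider a pair $e=(v,b)$ that is not a carrier, a reset or an exit. Such a pair is light. We call it \emph{guarded} if $b$ is reserved at $v$, or $W(e)$ contains an alarm of an exit, or $e$ is tied by a candidate. By \eqref{res}, Lemma~\ref{exits}(4) and Proposition~\ref{cand}(2), there are at most $2n/r^2$ guarded pairs at each vertex.

Call a lane \emph{unsafe} for a window if it contains the vertex of an exit, or the tail of a candidate, that has an alarm in this window. At most $8r$ lanes are unsafe for each window. For a guarded pair $e=(v,b)$, we permit the lanes that are seen by $v$, are not unsafe for $W(e)$, and have number $2+\tau(e)$ modulo $4$. There are at least $k/10-8r\ge k/20$ of them.

By Lemma~\ref{match}, we can match the guarded colours at each vertex $v$ into permitted lanes, and we colour the edges from $v$ accordingly. The vertices used belong to $D(v)$, because resets use only lanes numbered $0$ or $1$ modulo $4$. Note that
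\begin{equation}\label{parity}
\text{a reset or guarded pair $e$ leads to a lane whose number is $\tau(e)$ modulo $2$.}
\end{equation}

By Proposition~\ref{cand}(3) and the rules of Part I, every hub has a candidate whose pair is not guarded. For each hub $(v,x)$ whose edge is still uncoloured, we keep one such candidate and colour the edge as it prescribes. All other candidates are deleted from $Y$.

\subsection*{Part III}
In the second round of $v$, the number $N$ of colours still unused at $v$ equals the number of uncoloured edges out of $v$, and $N\ge|D(v)|-3n/r^2$. Any of these colours together with any of these edges forms an arc, which is not a hub arc. Since $Y$ is good, the admissible ones form a bipartite graph of minimum degree at least $N-n/r^2\ge N/2$. By Hall's theorem it has a perfect matching. We choose one uniformly at random, add its arcs to $Y$, and colour the edges accordingly.

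\medskip\noindent
\textbf{Claim.} The set of added arcs is $w$-spread.
\begin{proof}
We use the standard switching argument. Condition on fewer than $rk$ given arcs being in the matching, and consider a further arc $(v,b,x)$. In a matching that contains it, we may exchange the partners of $b$ and another colour $b'$. For at least $N-2n/r^2-rk$ choices of $b'$, the result is a matching of admissible arcs that still contains the given ones. The result determines the original matching. So the conditional probability of $(v,b,x)$ is at most
\[
\frac1{N-2n/r^2-rk}\le\frac1{|D(v)|-6n/r^2}\le\frac{1+1/r}{|D(v)|}.\qedhere
\]
\end{proof}

By Propositions~\ref{tech} and~\ref{cand}, there is an outcome in which all the rounds are completed and the final set $Y$ contains no bad chain and no long chain. Fix it, and colour the edges out of each hidden vertex bijectively. As the origin, take a vertex of $\Lambda(b_0)$ in a lane that is not unsafe for $\{0^+\}$. With any hidden vertex as the destination, we have a maze in $\mathcal M(d,n)$.

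\subsection*{Part IV}
Suppose for a contradiction that the robot takes an exit, and let $t^*$ be the first time it does so. For $t\le t^*$, let $y_t$ be its position at the beginning of step $t$.

A step $t<t^*$ is \emph{loose} if it follows an arc of $Y$. Otherwise $(y_t,b_t)$ is a carrier, a reset or a guarded pair, and the step takes the robot into $\Lambda(b_t)$. A step $t\le t^*$ is \emph{tracked} if $t=1$ or step $t-1$ is not loose. At a tracked step we have $y_t\in P_t$.

A maximal run of loose steps begins with a tracked step. Since $Y$ contains no long chain and no chain satisfying (B2), such a run is a chain with fewer than $k$ arcs.

Call a tracked step $t'$ \emph{critical} if $(y_{t'},b_{t'})$ is an exit, or if the step follows a kept candidate that has an alarm at $t'$.

\begin{prop}\label{back}
Every critical step $t'$ follows a kept candidate $a=(v,b,x)$. Moreover, there is a tracked step $t<t'$ that also follows $a$, such that $(t+1)^+=t'$ and $\tau(x\oplus\omega_t,b_{t+1})$ has the same parity as the number of the lane of $v$.
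\end{prop}
\begin{proof}
Let $L$ be the lane of $y_{t'}$. Let $s$ be the last step before $t'$ that is not a tracked step along a carrier, with $s=0$ if there is none. The times strictly between $s$ and $t'$ are blocked, while $t'$ is not, by Observation~\ref{unblocked}. Hence $t'=s^+$. Also, step $s+1$ is tracked and $y_{s+1}\in L$. The lane $L$ is unsafe for every window that contains $t'$.

By the choice of the origin, $s\ne0$. Since step $s+1$ is tracked, step $s$ is not loose. Suppose that it is tracked. Then it starts in a lane, so it is not a reset, and by the choice of $s$ it is not a carrier. Thus $s$ is a use of a guarded pair whose window contains $t'$. Such a pair cannot lead to $L$, which is a contradiction.

So step $s$ comes immediately after a maximal run of loose steps $t,\dots,s-1$. Step $t$ is tracked and $s<t+k$. Hence $t$ is a use of $e=(y_t,b_t)$, and $t'\in W(t)\subseteq W(e)$. As $e$ is not guarded, $W(e)$ contains no alarm of an exit. By (T1), it also contains no alarm of a candidate whose pair differs from $e$. It follows that step $t'$ follows a kept candidate $a=(v,b,x)$ with pair $e$, and that step $t$ follows $a$ too.

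By (T2), the pair $e'=(x\oplus\omega_t,b_{t+1})$ is either reserved or tied by $a$. So step $t+1$ is not loose, which means that $s=t+1$ and that $e'$ leads to $L$. Since $x\in D(v)$, the vertex $x\oplus\omega_t$ lies outside $L$, so $e'$ is not a carrier. It is therefore a reset or a guarded pair, and \eqref{parity} completes the proof.
\end{proof}

By Proposition~\ref{back}, step $t^*$ is not critical, so it is not tracked. The run of loose steps that precedes it does not satisfy (B1), so it consists of a single hub arc. This is a kept candidate $a=(v,b,x)$, taken at the tracked step $t_0=t^*-1$. The pair $(x\oplus\omega_{t_0},b_{t_0+1})$ is an exit and $(\omega_{t_0},b_{t_0+1})\in\Sigma(t_0,v)$, so $t_0$ is critical.

Apply Proposition~\ref{back} repeatedly. We obtain tracked steps $t_0>t_1>\dots>t_j$, all of which follow $a$, where $t_j$ is the first one that is not critical. Since $(t_i+1)^+=t_{i-1}$, the procedure that defines $\Sigma(t_j,v)$ begins with the times $t_j,t_{j-1},\dots,t_0$. As $t_j$ is not an alarm of $a$, the couple recorded at $t_0$ does not belong to $\Sigma(t_j,v)$. So $\Sigma(t_j,v)$ has $k$ elements, all recorded at the times $t_j,\dots,t_1$. By Proposition~\ref{back}, the type $\tau(x\oplus\omega,c)$ is the same for all $(\omega,c)\in\Sigma(t_j,v)$. This contradicts \eqref{types}.

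Hence the robot never takes an exit, and Theorem~\ref{thgen} is proved.
\end{proof}

\section{Proof of Proposition~\ref{tech}}\label{techproof}
We begin with some estimates for sums over chains. Every arc has weight $\lesssim1/n$, and the hub arcs with a given pair have total weight at most $1/r$. So the arcs with a given pair have total weight at most $2$.

Fix $\omega\in\Z_q$ and a rare colour $c$. By Observation~\ref{sees}, there are at least $(k/3)hq/500\ge n/4000$ vertices $x\in D(v)$ for which $(x\oplus\omega,c)$ is a reset. With $\kappa=1-1/8000$, we deduce that
\begin{equation}\label{decay}
\sum_{x:\ (x\oplus\omega,c)\text{ is not a reset}}w(v,b,x)\le\Bigl(1+\frac1r\Bigr)\Bigl(1-\frac1{4000}\Bigr)+\frac1r\le\kappa .
\end{equation}

Let $F$ be a consistent set of at most $rk$ arcs. The \emph{$F$-weight} of an arc $a$ is $1$ if $a\in F$, is $0$ if $a\notin F$ and $a$ shares its pair with an arc of $F$, and is $w(a)$ otherwise. The $F$-weight of a chain is the product over its arcs. When we cut chains into pieces we allow empty pieces. These have a starting time, a starting vertex that is also their end, no tails and $F$-weight $1$. A chain is \emph{old} if all its arcs lie in $F$, and \emph{new} otherwise. At most $k+1$ old chains start at a given time and vertex.

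\begin{obs}\label{mass}
Fix a starting time $t$, a starting vertex, and $j\ge0$ with $t+j\le T$. The chains with $j$ arcs for which $(y_{t+j},b_{t+j})$ is not a reset have total $F$-weight at most $1$. If $F=\emptyset$, the total is at most $\kappa^j$.
\end{obs}
\begin{proof}
The pair of an arc is never a reset. So for $j\ge1$, each chain in question extends a chain of the same kind with $j-1$ arcs. If the next pair belongs to an arc of $F$, the extensions multiply the weight by at most $1$. Otherwise they multiply it by at most $\kappa$, by \eqref{decay}.
\end{proof}

\begin{lemma}\label{sums}
Suppose that for each time we are given $\lesssim1$ target vertices. Consider the chains with a given starting time whose end is a target for their finishing time or is one of their own tails.
\begin{enumerate}
\item The new ones with a given starting vertex have total $F$-weight $\lesssim1/n$.
\item All of them together, including the old and empty ones and over all starting vertices, have total $F$-weight $\lesssim1$.
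\end{enumerate}
\end{lemma}
\begin{proof}
In a new chain, let $(y_s,b_s,x_s)$ be the last arc outside $F$. There are at most $k$ choices for $s$. By Observation~\ref{mass}, the possible parts before this arc have total $F$-weight at most $1$. Given that part, $y_{s+1}$ must be a target, an earlier tail of the chain, or the tail of an arc of $F$. This leaves $\lesssim1$ choices for the arc, each of weight $\lesssim1/n$. The rest of the chain is old and can be chosen in at most $k+1$ ways. This proves (1).

For (2), sum (1) over the starting vertices. An old chain must start at a target or at the tail of an arc of $F$, so there are $\lesssim1$ of those.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tech}]
Let $X$ be the set of arcs that are ever added. Each arc is allotted to a single round, so $X$ is $w$-spread. By Observation~\ref{mass}, the expected number of long chains contained in $X$ is at most $2TR\kappa^{k-1}=o(1)$.

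The tails of a chain are distinct, so a chain receives at most one arc in each round. If $Y$ contains a chain, then the last of its arcs to be added was admissible for a set that contained all the others. Hence $Y$ never contains a bad chain. For the same reason, every $F\subseteq Y$ contains at most $\lambda|F|$ traps. Let $\mathcal F$ be the family of consistent sets of arcs all of whose subsets $F$ contain at most $\lambda|F|$ traps. Then $Y\in\mathcal F$ at all times.

It remains to prove that $Y$ stays good. Fix a visible vertex $v$. Fix in addition either an unreserved rare colour $b$ or a vertex $x\in D(v)$, and call the arcs $(v,b,x)$ with these fixed entries \emph{marked}. For each chain through a marked arc, form the set of its other arcs. We apply Lemma~\ref{moment} to these sets, with $\ell=k$, once for the bad chains and once for the traps. We shall show that we may take
\begin{equation}\label{goal}
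Z\lesssim\lambda\quad\text{for bad chains},\qquad Z\lesssim\lambda^2\quad\text{for traps}.
\end{equation}
There are at most $4n^2$ applications, so with probability $1-o(1)$ all their conclusions hold. In that case, at every moment, $\lesssim\lambda$ marked arcs complete a bad chain and $\lesssim\lambda^2/\lambda$ complete more than $\lambda$ traps. Thus $Y$ is good.

To prove \eqref{goal}, fix $F\in\mathcal F$ with $|F|\le rk$. From here on $t$ denotes the time of the marked arc. This arc splits a chain into a \emph{prefix}, which ends at $v$, and a \emph{suffix}, which starts at $x\oplus\omega_t$. Either may be empty. It suffices to bound the sum, over the relevant chains, of the product of the $F$-weights of the prefix and the suffix.

Given $t$ and the prefix, Lemma~\ref{sums} applies to the suffix. The targets are $v$, the tails of the prefix and the vertices of $E_u$, where $u$ is the last time of the whole chain. So the suffixes contribute $\lesssim1$ in total, and for fixed $x$ the new ones contribute $\lesssim1/n$.

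When $x$ is fixed, call $t$ \emph{exceptional} if $x\oplus\omega_t\in E_t$, or if $b_s$ is the colour of an arc of $F$ for some $s$ with $|s-t|\le k$. By \eqref{sens}, and because these colours are rare, there are $\lesssim\lambda^2$ exceptional times. If $t$ is not exceptional, then neither the prefix nor the suffix uses an arc of $F$.

\medskip\noindent
\textbf{Case (1).} \emph{Bad chains, with $b$ fixed.} A prefix starts on the track, so for given $t$ there are at most $kR$ choices for its starting time and vertex. We record three facts.
\begin{itemize}
\item For each $t$, the new prefixes contribute $\lesssim1/n$, by Lemma~\ref{sums}(1).
\item For each $t$ there are $\lesssim1$ old prefixes. A non-empty one starts at a use of the pair of an arc of $F$, so it exists for only $\lesssim\lambda$ values of $t$.
\item The prefix can be empty only if $v\in P_t$.
\end{itemize}
There are $\lesssim\lambda^2$ times with $b_t=b$, and at most $\lambda$ of them have $v\in P_t$. So the sum is $\lesssim\lambda^2/n+\lambda\lesssim\lambda$.

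\medskip\noindent
\textbf{Case (2).} \emph{Bad chains, with $x$ fixed.} The three facts still hold. We split the sum into four parts.

\textbf{2(i)} The suffix is new. By the three facts and Lemma~\ref{balance}, the prefixes contribute $\lesssim T/n+\lambda+\lambda^2\lesssim\lambda^2$ over all $t$. So this part is $\lesssim\lambda^2/n\le\lambda$.

\textbf{2(ii)} The suffix is old, and the prefix is old and non-empty. There are $\lesssim\lambda$ possible times, and each contributes $\lesssim1$.

\textbf{2(iii)} The suffix is old and the prefix is empty. Then $v\in P_t$, and each time contributes $\lesssim1$. If the suffix is empty, then (B2) is impossible, as $x$ and $v$ lie in different columns. So (B1) holds and $(v,x)$ is not a hub, which leaves at most $\lambda$ times.

Suppose instead that the suffix is non-empty. If (B1) holds or the chain ends at $v$, then the last arc of the suffix is a trap. Otherwise a final segment of the suffix is closed. In both cases $t$ is within $k$ of the starting time of a trap contained in $F$. As $F\in\mathcal F$, this leaves $\lesssim\lambda$ times.

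\textbf{2(iv)} The suffix is old and the prefix is new. Each time contributes $\lesssim1/n$, so the exceptional times contribute $\lesssim\lambda^2/n$. If $t$ is not exceptional, then the suffix is empty and $x\oplus\omega_t\notin E_t$. Therefore $x\oplus\omega_t$ is a tail of the prefix other than the first. Cutting there splits the prefix into two new chains, each with a prescribed end. By two applications of Lemma~\ref{sums}(1), such a time contributes $\lesssim1/n^2$. These times give $\lesssim T/n^2\le\lambda$ in all.

\medskip\noindent
\textbf{Case (3).} \emph{Traps, with $b$ fixed.} By Lemma~\ref{sums}(2), for each $t$ the prefixes contribute $\lesssim1$, even though they may now start anywhere. So each time contributes $\lesssim1$, and there are $\lesssim\lambda^2$ times with $b_t=b$.

\medskip\noindent
\textbf{Case (4).} \emph{Traps, with $x$ fixed.} Again each time contributes $\lesssim1$, so the exceptional times contribute $\lesssim\lambda^2$. At any other time the trap is a closed chain, and it has at least two arcs. The traps with a new suffix contribute $\lesssim1/n$. In the remaining ones the suffix is empty, so the prefix is a new chain from $x\oplus\omega_t$ to $v$. By Lemma~\ref{sums}(1), these also contribute $\lesssim1/n$. Summing over the times gives $\lesssim T/n\le\lambda^2$.

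\medskip
This establishes \eqref{goal} and completes the proof.
\end{proof}

\section{Open Problems}\label{open}
Theorem~\ref{mthm} determines the exponent of $n$, but not the power of the logarithm. We have made no attempt to optimise $C$, and we expect that random sequences are optimal up to a constant factor.

\begin{conj}
We have $U(n-1,n)=\Theta(n^3\log n)$.
\end{conj}

It would already be interesting to prove a lower bound of $\Omega(n^3)$. For $d<n-1$ we were free to choose the board, and we used its large cliques to accommodate the frequent colours. We believe that this freedom is not needed.

\begin{conj}
Let $G$ be any $d$-regular graph on $n$ vertices with $d\ge n/2$. Every algorithm that solves all the mazes in $\mathcal M(d,n)$ with board $G$ has length at least $n^{3-o(1)}$.
\end{conj}

Finally, the upper bound in Theorem~\ref{mthm} is not constructive. Karloff, Paturi and Simon \cite{KPS} gave explicit universal sequences of length $n^{O(\log n)}$ for complete graphs.

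\begin{que}
Can a list that answers Problem~\ref{pb} be constructed deterministically in time polynomial in $n$?
\end{que}

\end{document}
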